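\documentclass[10pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ed}[1]{\xrightarrow{\,#1\,}}
\newcommand{\lk}[1]{\overset{#1}{\rightsquigarrow}}

\title{A short proof of Andersen's rainbow path conjecture for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowtell, Montgomery, M\"uyesser and Pokrovskiy recently proved that, for large $n$, any proper edge-colouring of $K_n$ has a rainbow path on $n-1$ vertices, and a rainbow Hamilton path if at least $n$ colours appear. Their argument rests on Montgomery's work on the Ryser--Brualdi--Stein conjecture and on a relaxation of sorting networks. We give a short proof of the same theorem which needs neither. It extends a single path by means of two explicit switches, each on at most four vertices.
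\end{abstract}

\section{Introduction}\label{sec:intro}

An edge-colouring is \emph{proper} if each colour class is a matching, and a subgraph is \emph{rainbow} if its edges have distinct colours. Hahn~\cite{Hahn} conjectured in 1980 that a proper colouring of $K_n$ always has a rainbow Hamilton path. Maamoun and Meyniel~\cite{MM} observed that this fails when $k\geq 2$, the vertex set is $\mathbb{F}_2^k$ and each edge $xy$ has colour $x+y$. Andersen~\cite{Andersen} then proposed that losing one vertex is always enough.

\begin{conjecture}\label{conj:andersen}
Every proper colouring of $K_n$ has a rainbow path on $n-1$ vertices.
\end{conjecture}

Rainbow paths on $n-o(n)$ vertices were first found by Alon, Pokrovskiy and Sudakov~\cite{APS}, and Balogh and Molla~\cite{BM} reduced the error term to $O(n^{1/2}\log n)$. Gould, Kelly, K\"uhn and Osthus~\cite{GKKO} found rainbow Hamilton paths in almost all optimal colourings. Conjecture~\ref{conj:andersen} was settled for large $n$ by Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP}, whose main theorem is the following.

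\begin{theorem}\label{thm:main}
If $n$ is sufficiently large, then every proper colouring of $K_n$ has a rainbow path on $n-1$ vertices. If at least $n$ colours appear, then it has a rainbow Hamilton path.
\end{theorem}

The proof in~\cite{BMMP} obtains exact rainbow matchings from modified forms of the technical theorems in Montgomery's long paper~\cite{Mont} on the Ryser--Brualdi--Stein conjecture. It has to verify their pseudorandomness hypotheses in random subgraphs, and it then joins the matchings using a `Hamilton router', built with a theorem of Janzer~\cite{Janzer}.

Here we prove Theorem~\ref{thm:main} without any of these ingredients. Apart from standard concentration inequalities, we quote two published results, both also used in~\cite{BMMP}. One is the Molloy--Reed form of the nibble~\cite{MR}. The other is a theorem of Montgomery, Pokrovskiy and Sudakov~\cite{MPS} which disposes of colourings far from a $1$-factorisation. The critical case, where the colouring is close to a $1$-factorisation, is proved in full. We do not treat the further results of~\cite{BMMP} on cycles and digraphs.

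\subsection{Proof methods}

We use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. In a general colouring it is hard to exchange one \emph{prescribed} set of vertices or colours for another, and to do this Montgomery~\cite{Mont} first extracts an approximate algebraic structure. We never need such an exchange. It is easy to build a path in which a spare vertex can be traded for any one of many short subpaths, or a spare pair of colours for any one of many other pairs, so long as we accept whichever subpaths and pairs the colouring offers. Each spare can be traded only once. We therefore arrange the spares in levels of geometrically decreasing size, and absorb those left unused at one level by means of the next.

Several of the ideas have precedents. Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser~\cite{BBKMM}, working in $\mathbb{F}_2^k$, extend a rainbow path by one colour taken from a gadget and several leftover colours, so that fewer colours return to the leftover than leave it. Our merging move follows this pattern, and Montgomery's addition structure~\cite{Mont} likewise carries a bounded remainder from step to step. Exchanging opposite edges of $4$-cycles is the basis of the colour switchers in~\cite{Mont}, and threading gadgets onto a path by short links is standard (see, e.g.,~\cite{GKKO}). Shrinking a leftover in rounds is in the spirit of iterative absorption~\cite{BKLO}, although our host graph does not shrink. Finally, the reduction in Section~\ref{sec:andersen} follows the plan of~\cite[Section~5]{BMMP}.

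\medskip
\noindent\textbf{Organisation of the rest of the paper.} Section~\ref{sec:prelim} contains an overview, the quoted results and a lemma on linear forests. Section~\ref{sec:switches} constructs the switches. Section~\ref{sec:together} uses them to find rainbow Hamilton paths in nearly complete graphs with as many colours as vertices, and Section~\ref{sec:andersen} deduces Theorem~\ref{thm:main}.

\section{Preliminaries and proof overview}\label{sec:prelim}

\subsection{Notation}

All colourings are proper, $n$ is always sufficiently large, and the constants implicit in asymptotic notation are absolute. An \emph{element} of a coloured graph is a vertex or a colour. We write $c(uv)$ for the colour of the edge $uv$, and $v*a$ for the vertex joined to $v$ by an edge of colour $a$. Either may be undefined. A \emph{linear forest} is a union of vertex-disjoint paths, where a single vertex counts as a path. A \emph{cherry} is a path with two edges.

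\begin{defn}
A coloured graph is \emph{$(n,\eps)$-dense} if it has exactly $n$ vertices and exactly $n$ colours, every vertex has degree at least $(1-\eps)n$, and every colour has at least $(1-\eps)n/2$ edges.
\end{defn}

Throughout, we fix $\eps=1/100$.

\subsection{Overview}

The main task is to find a rainbow Hamilton path in an $(n,\eps)$-dense graph. We reserve some vertices and some pairs of colours, called \emph{hubs}, and build a rainbow path $P$ on $o(n)$ vertices containing many switches for each hub. Activating a switch puts its hub into $P$ and releases a subpath or a pair of colours. The nibble covers the rest of the graph with $O(n^{0.9})$ `loose' paths, leaving $O(n^{0.9})$ `loose' colours.

Let $v$ be the end of $P$, and let $a$ and $b$ be loose colours. Suppose that we can release a pair of colours $y,y'$ and three subpaths $Q_1,Q_2,Q_3$ which fit together as
\[
v\ed{y}Q_1\ed{a}Q_2\ed{b}Q_3 .
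\]
Appending this to $P$ replaces the two loose colours $a,b$ by the single loose colour $y'$. There are about $n$ candidates for $y$, so we can expect such a chain to exist whenever the available switches have density at least $1/\mathrm{polylog}\,n$. Similar chains attach a loose path, or simply use up hubs.

Level $i$ has $\Theta(2^i)$ hubs, each with about $n/(2^i\log^2n)$ switches. Hence any constant proportion of a level provides the density we need. We use level $i$ to absorb everything that is loose, use up most of its remaining hubs, and declare the rest loose. These are few enough for level $i-1$ to absorb. At level $0$ even a single hub is a constant proportion, so every hub there can be used. What remains is a Hamilton path and one loose colour.

\subsection{Quoted results}

A hypergraph is \emph{linear} if any two of its edges have at most one common vertex. We use the following special cases of~\cite[Theorem~1]{MR} and~\cite[Theorem~1.10]{MPS}.

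\begin{theorem}[Molloy--Reed]\label{thm:MR}
The edges of a linear $3$-uniform hypergraph with maximum degree at most $\Delta$, where $\Delta\geq 2$, can be partitioned into $\Delta+O(\Delta^{2/3}\log^4\Delta)$ matchings.
\end{theorem}

\begin{theorem}[Montgomery--Pokrovskiy--Sudakov]\label{thm:MPS}
Fix $0<\delta<1$ and let $n$ be sufficiently large. If a proper colouring of $K_n$ has at most $(1-\delta)n$ colours with more than $(1-\delta)n/2$ edges, then it has a rainbow Hamilton cycle.
\end{theorem}

We also use two concentration inequalities. By Chernoff's bound~\cite{JLR}, a sum $N$ of independent indicator variables with mean $\mu$ satisfies $\mathbb{P}(|N-\mu|\geq t)\leq 2e^{-t^2/(3\mu)}$ for $0<t\leq\mu$. By McDiarmid's inequality~\cite{McD}, if $N$ is a function of $M$ independent trials and changing one trial changes $N$ by at most $K$, then $\mathbb{P}(N\leq\mathbb{E}N-t)\leq e^{-2t^2/(K^2M)}$ for $t>0$.

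\subsection{A nibble-type lemma}

The next lemma tolerates a constant proportion of missing edges, so we will be free to delete our absorbing path without controlling where it lies. We correct the degrees by weighting the edges, and exclude short cycles by a random cyclic partition of the vertices, as in~\cite{MPS}.

\begin{lemma}\label{lem:forest}
Every $(n,1/10)$-dense graph $G$ has a spanning rainbow linear forest consisting of at most $2n^{0.9}$ paths.
\end{lemma}

\begin{proof}
Let $H$ be the $3$-partite hypergraph whose classes are two copies of $V(G)$ and the set of colours, with an edge $(u,v,c(uv))$ for each ordered pair $(u,v)$ of adjacent vertices. It is linear, and its degrees lie between $0.9n$ and $n$.

Consider the space of real functions $f$ on $V(H)$ which have the same mean $\mu(f)$ on all three classes, with the supremum norm. The formulae
\[
Af(x)=\frac1n\sum_{h\in E(H):\,x\in h}\ \sum_{y\in h}f(y)
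\qquad\text{and}\qquad A_0f(x)=f(x)+2\mu(f)
\]
define linear maps from this space to itself. The edges at $x$ cover, once each, all but at most $n/10$ vertices of each of the other two classes, so $\|A-A_0\|\leq 3/10$. Also $A_0^{-1}f=f-\frac23\mu(f)$, so $\|A_0^{-1}\|\leq 5/3$. Thus $K=A_0^{-1}(A-A_0)$ has norm at most $1/2$. Applying $\sum_{j\geq0}(-K)^j$ to the constant function $1/3$ gives a function $f$ with $Af=1$ and $\|f-1/3\|\leq 1/3$. The weights $\omega(h)=\sum_{y\in h}f(y)$ therefore lie in $[0,2]$ and sum to $n$ at each vertex of $H$.

Let $t=\lceil n^{0.1}\rceil$, and give the vertices of $G$ independent uniform labels $\lambda(v)\in\mathbb{Z}_t$. Keep each edge $h=(u,v,a)$ with $\lambda(v)=\lambda(u)+1$ independently with probability $\omega(h)/2$, and discard all other edges. Every degree now has mean $D=n/(2t)$ and is a sum of independent indicators. (For a copy of $u$, condition on $\lambda(u)$. For a colour, note that its edges in $G$ are disjoint, and that at most one orientation of each is kept.) By Chernoff's bound, in some outcome every degree is within $n^{1/2}$ of $D$. Theorem~\ref{thm:MR} then gives a matching of size at least
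\[
\frac{n(D-n^{1/2})}{D+O(n^{0.6}\log^4n)}\geq n-n^{3/4}.
\]
This matching corresponds to a rainbow union of disjoint directed paths and cycles in $G$. Because of the labels, each cycle has length at least $t$. Deleting one edge from each cycle leaves a spanning linear forest with at most $n^{3/4}+n/t\leq 2n^{0.9}$ paths.
\end{proof}

\section{Switches}\label{sec:switches}

In this section, $G$ is an $(n,\eps)$-dense graph.

\subsection{Two types of switch}\label{sec:types}

A \emph{vertex hub} is a vertex, and a \emph{colour hub} is an ordered pair of distinct colours. A switch is specified by a hub, an \emph{entry} and a \emph{seed}.

\begin{defn}\label{defn:switch}
The \emph{vertex switch} with hub $\rho$, entry vertex $p$ and seed vertex $s$ has the elements $p$, $s$ and
\[
y=c(sp),\qquad y'=c(s\rho),\qquad s'=\rho*y,\qquad p'=s'*y'.
\]
Its \emph{exit} is $p'$. The \emph{colour switch} with hub $(\alpha,\beta)$, entry colour $y$ and seed vertex $u$ has the elements $y$, $u$ and
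\[
u'=u*y,\qquad w=u*\alpha,\qquad w'=u'*\beta,\qquad y'=c(ww').
\]
Its \emph{exit} is $y'$. A switch \emph{exists} if all six elements are defined. It is \emph{sound} if, moreover, $y\neq y'$ and none of its elements belongs to its hub. Two switches are \emph{disjoint} if they have no common element.
\end{defn}

For a vertex switch, $p\neq\rho$ already implies $y\neq y'$. The vertices of a sound vertex switch are distinct, except that possibly $p=p'$. Indeed, $sp$ and $s'p'$ are edges, $s\neq s'$ as $y\neq y'$, and $s'=p$ or $p'=s$ would give two edges of the same colour at a vertex. The four vertices of a sound colour switch are distinct as $y\notin\{\alpha,\beta\}$, and they form a $4$-cycle $uu'w'w$.

In Section~\ref{sec:together}, we will give each switch a \emph{link} $Q$. For a vertex switch this is a path from $p$ to $p'$, which is a single vertex if $p=p'$. For a colour switch it is a path from $u$ to $w'$. To \emph{activate} a switch is to replace its \emph{resting path}, shown on the left, with the path on the right.
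\begin{align*}
\text{Vertex switch:}&& &s\ed{y}p\lk{Q}p'\ed{y'}s' && \text{becomes} && s\ed{y'}\rho\ed{y}s'.\\
\text{Colour switch:}&& &u'\ed{y}u\lk{Q}w'\ed{y'}w && \text{becomes} && u'\ed{\beta}w'\lk{Q}u\ed{\alpha}w.
\end{align*}
(The arrows only show the order of traversal.) In both cases the ends are unchanged. Activating a vertex switch takes in $\rho$ and releases the path $Q$, with no other change to the vertices or colours used. Activating a colour switch takes in $\alpha,\beta$ and releases $y,y'$, with no change to the vertices used.

Call a random element, which may be undefined, \emph{flat} if it takes each value with probability at most $1/n$. For a fixed vertex $v$ and colour $a$, each of the maps
\begin{equation}\label{eq:maps}
u\mapsto c(uv),\qquad b\mapsto v*b,\qquad u\mapsto u*a
\end{equation}
is injective and is undefined for at most $\eps n$ arguments. Applying one of them to a flat element therefore gives a flat element, and adds at most $\eps$ to the probability of being undefined.

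\begin{lemma}\label{lem:flat}
Fix a hub, and form a switch from a flat entry and an independent uniformly random seed.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{flat:all} Each of the six elements is flat. The probability that the entry is defined but the switch does not exist is at most $4\eps$.
\item\label{flat:seed} Conditional on the entry, the two colours of a vertex switch are flat, and so are the four vertices of a colour switch.
\item\label{flat:hub} For each colour $\alpha$, all but at most $1/\eps$ colours $\beta\neq\alpha$ have the following property: with hub $(\alpha,\beta)$ and any flat entry, $\mathbb{P}(y'=y)\leq\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a vertex switch, $y'$ is the image of $s$ under a map from~\eqref{eq:maps}, and once $s$ is fixed each step of $p\mapsto y\mapsto s'\mapsto p'$ is such a map. In a colour switch the same holds for $u\mapsto w$ and, once $u$ is fixed, for $y\mapsto u'\mapsto w'\mapsto y'$. This gives~\ref{flat:all}. For~\ref{flat:seed}, note that, once the entry is fixed, each element in question is an injective function of the seed.

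For~\ref{flat:hub}, it suffices to consider a uniformly random entry. Given $\alpha$, $y$ and $u$, the equation $y'=y$ forces $w'=w*y$ and $\beta=c(u'w')$. Hence the probabilities $\mathbb{P}(y'=y)$, summed over $\beta$, total at most $1$.
\end{proof}

\subsection{Chains of switches}

We will use three kinds of \emph{task}. In each, $v$ and $z$ are vertices and $a$ and $b$ are colours. A \emph{chain} for a task is a sequence of switches as follows, where $Y$ and $Y'$ are colour switches, $Y$ has entry $y$, and $T_j$ is a vertex switch with entry $p_j$ and exit $p_j'$.
\begin{center}
\begin{tabular}{lll}
Task & Chain & Conditions\\ \hline
swap $(v,a)$ & $Y,T_1,T_2$ & $p_1=v*y$,\quad $p_2=p_1'*a$\\
merge $(v,a,b)$ & $Y,T_1,T_2,T_3$ & $p_1=v*y$,\quad $p_2=p_1'*a$,\quad $p_3=p_2'*b$\\
join $(z,v)$ & $Y,T_1,Y'$ & $p_1=z*y$,\quad $Y'$ has entry $c(p_1'v)$
\end{tabular}
\end{center}
In every case, each entry after the first is the image of an element of the previous switch under a map from~\eqref{eq:maps}. So a chain is determined by its task, hubs, seeds and first entry.

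The switches in a chain must be disjoint to be useful, and a few tasks prevent this. For example, if $c(uv)=u+v$ in $\mathbb{Z}_n$, then a vertex switch has $p+p'=2\rho$, so $p_2=p_1$ whenever $a$ is twice the hub of $T_1$. The sets $B$ and $X(x)$ in the following lemma exclude such tasks. Let $L=\lceil 0.9\log_2n\rceil$.

\begin{lemma}\label{lem:chains}
For each vertex $v_0$ of $G$, we can choose
\begin{itemize}
\item pairwise disjoint hubs avoiding $v_0$, divided into levels $0,1,\dots,L$, where level $i$ consists of $20\cdot2^i$ colour hubs and $40\cdot2^i$ vertex hubs,
\item a set $B$ of colours disjoint from the hubs, a set $X(a)$ of colours for each colour $a$, and a set $X(z)$ of vertices for each vertex $z$, each of size $O(\log^2n)$, and
\item a family $\cF$ of $O(n/\log n)$ pairwise disjoint sound switches on these hubs, whose elements avoid $v_0$, $B$ and all the hubs,
\end{itemize}
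so that the following holds. Consider a swap $(v,a)$ with $a\notin B$, a merge $(v,a,b)$ with $a\notin B$ and $b\notin X(a)$, or a join $(z,v)$ with $v\notin X(z)$. Let $q\in\{3,4\}$ be the length of its chains, and let $0\leq i\leq L$. Let $\cH_1,\dots,\cH_q$ be disjoint sets, each of at least $2^{i-1}$ hubs of level $i$, where the hubs in $\cH_j$ have the type required for the $j$th switch. Then there are at least $\sqrt n$ pairwise disjoint chains for this task in which, for each $j$, the $j$th switch belongs to $\cF$ and has its hub in $\cH_j$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the hubs and the exceptional sets.} Choose the vertex hubs arbitrarily. Given a level $i$ and colours $a,b$, form vertex switches $T_1,T_2,T_3$ with $p_2=p_1'*a$ and $p_3=p_2'*b$, choosing $p_1$, the three seeds and three hubs of level $i$ independently and uniformly. Let $\phi_i(a)$ be the probability that $T_1$ and $T_2$ exist and intersect. Let $\phi_i(a,b)$ be the probability that all three exist and $T_3$ intersects $T_1$ or $T_2$.

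Suppose that $b$ is also chosen uniformly. Conditional on $T_1$, $T_2$ and the hubs, the entry $p_3$ is then flat, and hence so is each element of $T_3$ by Lemma~\ref{lem:flat}\ref{flat:all}. Thus $T_3$ meets $T_1$ or $T_2$ with probability at most $6\cdot12/n$. That is, $\sum_b\phi_i(a,b)\leq72$. In the same way, $\sum_a\phi_i(a)\leq72$. Set
\[
B=\{a:\phi_i(a)>1/\log n\text{ for some }i\},\qquad
X(a)=\{b:\phi_i(a,b)>1/\log n\text{ for some }i\}.
\]
Each of these sets has size at most $72(L+1)\log n$.

Next, greedily choose the $O(n^{0.9})$ colour hubs outside $B$, each with the property in Lemma~\ref{lem:flat}\ref{flat:hub}. Given $i$ and a join $(z,v)$, form a chain $Y,T_1,Y'$ by choosing the first entry, the seeds and hubs of level $i$ independently and uniformly. Let $\psi_i(z,v)$ be the probability that all three switches exist and $Y'$ intersects $Y$ or $T_1$. For a uniformly random $v$, the entry $c(p_1'v)$ is flat conditional on $Y$, $T_1$ and the hubs, so again $\sum_v\psi_i(z,v)\leq72$. Hence the set
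\[
X(z)=\{v:\psi_i(z,v)>1/\log n\text{ for some }i\}
\]
has size $O(\log^2n)$. Call a switch \emph{allowed} if it is sound and its elements avoid $v_0$, $B$ and all the hubs. Note that only $O(n^{0.9})$ elements have to be avoided.

\medskip
\noindent\textbf{Step 2: a single random chain.} Fix a task, a level $i$ and sets $\cH_1,\dots,\cH_q$ as in the statement. Form a chain by choosing the first entry, the seeds and one hub from each $\cH_j$ independently and uniformly. We claim that
\begin{equation}\label{eq:half}
\mathbb{P}(\text{its switches are allowed and pairwise disjoint})\geq1/2.
\end{equation}
Conditional on the hubs, Lemma~\ref{lem:flat}\ref{flat:all} and induction along the chain show that every entry, and hence every element, is flat. So some switch fails to exist with probability at most $4\cdot4\eps+3\eps$, some colour switch has equal colours with probability at most $2\eps$, and some element to be avoided appears with probability $o(1)$.

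The vertex switches do not depend on the seed of $Y$. By Lemma~\ref{lem:flat}\ref{flat:seed}, they therefore share a vertex with $Y$ with probability $O(1/n)$. By the same lemma, the colours of each $T_j$ are flat conditional on the earlier switches, so it shares a colour with $Y$ with probability $O(1/n)$.

All the remaining intersections are of the kinds measured by $\phi_i(a)$, $\phi_i(a,b)$ and $\psi_i(z,v)$. By our assumption on the task, the relevant ones among these quantities are at most $1/\log n$. Now $p_1$ is flat, and each $\cH_j$ contains at least a $1/80$ proportion of the hubs of its type and level. So each outcome of the corresponding experiment in Step~1 is now at most $80^3$ times as likely as it was there, and these intersections have probability $O(1/\log n)$. The total probability of failure is at most $21\eps+o(1)$, which proves~\eqref{eq:half}.

\medskip
\noindent\textbf{Step 3: the family $\cF$.} Let $d=n/\log^2n$. For each $i$ and each hub of level $i$, perform $\lceil d/2^i\rceil$ independent trials, each of which picks an entry and a seed independently and uniformly. There are $O(dL)=O(n/\log n)$ trials in all. A trial \emph{survives} if it yields an allowed switch which is disjoint from the switches yielded by all other trials. Let $\cF$ consist of the switches of the surviving trials.

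Fix a task, $i$ and $\cH_1,\dots,\cH_q$ as before. Let $N$ count the chains for this task whose $j$th switch belongs to $\cF$ and has its hub in $\cH_j$, for each $j$. At least $d/2$ trials have their hub in $\cH_j$; pick one of them uniformly for each $j$. Each entry after the first takes the value required by the task with probability $1/n$, provided that this value is defined. By~\eqref{eq:half}, the chosen trials thus yield a chain of disjoint allowed switches with probability at least $n^{1-q}/2$. Given such a chain, each other trial meets it with probability $O(1/n)$ by Lemma~\ref{lem:flat}\ref{flat:all}, so all $q$ trials survive with probability $1-o(1)$. Therefore,
\[
\mathbb{E}N\geq(d/2)^q\,n^{1-q}/3=\Omega(n/\log^8n).
\]

Each switch in $\cF$ lies in at most one of the chains counted by $N$. Indeed, its hub determines its position in the chain. As the maps in~\eqref{eq:maps} are injective, it then determines an element of each neighbouring switch, and hence those switches themselves, since the members of $\cF$ are disjoint. In particular, the chains counted by $N$ are pairwise disjoint.

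Changing one trial removes at most seven switches from $\cF$, namely its own and at most six which meet its new outcome. By symmetry, it adds at most seven. So it changes $N$ by at most $7$, and McDiarmid's inequality gives
\[
\mathbb{P}(N<\sqrt n)\leq\exp\bigl(-\Omega(n/\log^{15}n)\bigr).
\]
As there are $O(n^{0.9})$ hubs, there are only $\exp(O(n^{0.9}))$ choices for the task, the level and the sets $\cH_j$. A union bound completes the proof.
\end{proof}

\section{Putting everything together to prove Theorem~\ref{thm:dense}}\label{sec:together}

We can now deal with the critical case.

\begin{theorem}\label{thm:dense}
If $G$ is $(n,\eps)$-dense and $v_0\in V(G)$, then $G$ has a rainbow Hamilton path starting at $v_0$.
\end{theorem}

\begin{proof}
Take the hubs, the sets $B$ and $X(x)$, and the family $\cF$ from Lemma~\ref{lem:chains}.

\medskip
\noindent\textbf{The initial path.} Greedily choose one edge of each colour in $B$, so that these edges are disjoint from each other, from $v_0$, from the hubs and from the switches in $\cF$. Give each switch in $\cF$ a cherry as its link, except for the vertex switches with $p=p'$. Use further cherries to join $v_0$, the resting paths of all these switches, and the chosen edges into one path $P$ starting at $v_0$.

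We can choose each cherry so that its middle vertex and its two colours are new and avoid the hubs. Indeed, only $O(n/\log n)$ elements are ever forbidden, any two vertices have at least $(1-2\eps)n$ common neighbours, and each forbidden element rules out at most two of them. Thus $P$ is rainbow, avoids the hubs, and has $o(n)$ vertices.

Delete from $G$ the vertices and colours of $P$ and of the hubs. As there are twice as many vertex hubs as colour hubs, this leaves $n'$ vertices and $n'+1$ colours for some $n'=n-o(n)$. Without one of these colours, the remaining graph is $(n',1/10)$-dense. By Lemma~\ref{lem:forest}, it has a spanning rainbow linear forest consisting of $\ell\leq2n^{0.9}\leq2^{L+1}$ paths. Call these paths \emph{loose}. They use $n'-\ell$ of the $n'+1$ colours; call the other $\ell+1$ colours \emph{loose}. Call every hub \emph{live}.

We will now modify $P$, keeping $v_0$ as its first vertex and maintaining the following properties.
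\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{inv:v} Each vertex appears exactly once among $P$, the loose paths and the live vertex hubs.
\item\label{inv:c} Each colour appears exactly once among the edges of $P$, the edges of the loose paths, the loose colours and the live colour hubs.
\item\label{inv:s} $P$ contains the resting path of every switch in $\cF$ whose hub is live. It also contains the edges chosen for the colours in $B$, so no colour in $B$ is loose.
\end{enumerate}

\noindent\textbf{Three moves.} Let $v$ be the last vertex of $P$. In each move we take a chain of switches from $\cF$ with distinct live hubs, and activate all of them. These hubs are then \emph{spent}, and are no longer live. The result is still a path from $v_0$ to $v$, and the released links can be appended to it. Write $Q_j$ for the link of $T_j$, and $y,y'$ for the entry and exit of $Y$.
\begin{itemize}
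\item \emph{Swap.} For a loose colour $a$, use a chain for $(v,a)$, and extend $P$ by
\[
v\ed{y}p_1\lk{Q_1}p_1'\ed{a}p_2\lk{Q_2}p_2'.
\]
The colour $y'$ becomes loose in place of $a$.
\item \emph{Merge.} For distinct loose colours $a,b$, use a chain for $(v,a,b)$, and extend $P$ by
\[
v\ed{y}p_1\lk{Q_1}p_1'\ed{a}p_2\lk{Q_2}p_2'\ed{b}p_3\lk{Q_3}p_3'.
\]
The colour $y'$ becomes loose in place of $a$ and $b$.
\item \emph{Join.} For a loose path $S$ with an end $z$, use a chain for $(z,v)$. Writing $y_2$ for the entry of $Y'$, extend $P$ by
\[
v\ed{y_2}p_1'\lk{Q_1}p_1\ed{y}z
\]
and then along $S$. The path $S$ is no longer loose, and the exits of $Y$ and $Y'$ become loose.
\end{itemize}
By the description of activation in Section~\ref{sec:types}, and as the resting paths are disjoint, each move preserves \ref{inv:v}--\ref{inv:s}.

Suppose that, before each move, we can choose the sets $\cH_j$ of Lemma~\ref{lem:chains} from the live hubs of some level. A swap on any loose colour is then possible, by~\ref{inv:s}. Moreover, it can be made in at least $\sqrt n$ disjoint ways, so we can make its new last vertex $p_2'$, or its new loose colour $y'$, avoid any given set of size $O(\log^2n)$. This allows the following two operations.
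\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{op:path} Given a loose path with an end $z$, swap any loose colour so that $p_2'\notin X(z)$, and then join this path to $P$. This removes one loose path and adds two loose colours. It spends $3$ colour hubs and $3$ vertex hubs.
\item\label{op:colour} Given two loose colours $a'$ and $a$, swap $a'$ so that $y'\notin X(a)$, and then merge $a$ and $b=y'$. This reduces the number of loose colours by one. It spends $2$ colour hubs and $5$ vertex hubs.
\end{enumerate}

\noindent\textbf{Descending through the levels.} We carry out one round for each $i=L,L-1,\dots,0$. At the start of round $i$, the live hubs will be exactly those of levels at most $i$, and there will be $\ell$ loose paths and $\ell+1$ loose colours for some $\ell\leq2^{i+1}$. This holds for $i=L$. Round $i$ uses only hubs of level $i$.

First apply \ref{op:path} $\ell$ times, and then \ref{op:colour} $3\ell$ times. This leaves no loose paths and one loose colour, and spends $9\ell\leq18\cdot2^i$ colour hubs and $18\ell\leq36\cdot2^i$ vertex hubs. Throughout, at least $2\cdot2^i$ colour hubs and $4\cdot2^i$ vertex hubs of level $i$ are live, so the sets $\cH_j$ can always be chosen.

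Level $i$ now has $k$ live colour hubs and $2k$ live vertex hubs, where $k=20\cdot2^i-9\ell$. While $k>2^{i-1}$, swap the loose colour, using three sets $\cH_j$ of size $k$. Each swap spends one colour hub and two vertex hubs, and so reduces $k$ by one. We stop with $k=\lfloor2^{i-1}\rfloor$.

Finally, declare the remaining hubs of level $i$ no longer live. Make their $2k$ vertices loose paths and their $2k$ colours loose colours. Properties \ref{inv:v}--\ref{inv:s} still hold, and there are $2k\leq2^i$ loose paths and $2k+1$ loose colours, as the next round requires.

In round $0$ we stop with $k=0$, so no live hubs or loose paths remain. By \ref{inv:v} and \ref{inv:c}, $P$ is then a rainbow Hamilton path.
\end{proof}

\section{Andersen's conjecture for large $n$}\label{sec:andersen}

Let $\delta=10^{-8}$, and call a colour of $K_n$ \emph{large} if it has more than $(1-\delta)n/2$ edges. Theorem~\ref{thm:dense} needs as many large colours as vertices. As in~\cite[Section~5]{BMMP}, we make up any shortfall by first placing enough other colours on a short path.

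\begin{lemma}\label{lem:rare}
Suppose that $K_n$ is coloured with at least $n$ colours, exactly $n-r$ of which are large, where $0<r\leq\delta n$. Then there is a rainbow linear forest with $r$ edges which uses no large colour.
\end{lemma}

\begin{proof}
Call a colour \emph{rare} if it has at most $n/10$ edges, and let $n-k$ be the number of colours which are not rare. Then $k\leq r$, and exactly $r-k$ colours are neither rare nor large. Each of these has more than $2r$ disjoint edges, so they can be added greedily to a forest as isolated edges until it has $r$ edges. We are thus done if $k\leq0$, and otherwise it suffices to find a rainbow linear forest with $k$ edges of rare colours. If $k=1$, this only needs a rare colour, and one exists as there are at least $n$ colours.

Suppose that $k\geq2$. The graph $H$ of edges with rare colours has minimum degree at least $(n-1)-(n-k)=k-1$. Let $W$ be the set of vertices with degree at least $10k$ in $H$. If $|W|\geq k/2$, fix $\lceil k/2\rceil$ centres in $W$. Greedily choose $k$ edges of $H$, at most two at each centre, each with a new colour and a new leaf that is not a centre. Fewer than $3k$ neighbours are excluded at each step, so this gives the required forest.

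Otherwise, $|W|\leq(k-1)/2$. Then $H-W$ has minimum degree at least $(k-1)/2$, and hence at least $(k-1)n/5$ edges. A rainbow matching in $H-W$ with fewer than $k$ edges shares a vertex or a colour with at most $(k-1)(20k+n/10)<(k-1)n/5$ of them. So we can greedily find a rainbow matching with $k$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that at least $n$ colours appear, and let $m$ of them be large. By Theorem~\ref{thm:MPS}, we may assume that $m>(1-\delta)n$. Counting edges shows that $m\leq(1+2\delta)n$, and that at most $\delta n^2$ edges have a colour which is not large. Let $U$ be the set of vertices in more than $\sqrt\delta n$ such edges, so that $|U|\leq2\sqrt\delta n$.

Let $r=\max\{n-m,0\}$. Take the forest $F$ from Lemma~\ref{lem:rare}, with no isolated vertices, or the empty forest if $r=0$. Pick a vertex $v_0\notin U\cup V(F)$. Greedily join the paths of $F$, the vertices in $U\setminus V(F)$ and $v_0$ by cherries with new middle vertices and new colours. This gives a rainbow path $P_0$ ending at $v_0$, with at most $2(2r+|U|+1)\leq5\sqrt\delta n$ vertices.

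Let $P_0$ have $h$ edges, and let $n'=n-h$. At least $m-(h-r)\geq n'$ large colours are absent from $P_0$, and we keep exactly $n'$ of them. The number of large colours not kept is $m-n'\leq6\sqrt\delta n$. Let $G$ be the graph formed by the kept colours on the $n'$ vertices which either lie outside $P_0$ or equal $v_0$. No vertex of $G$ is in $U$, so each has degree at least $n-1-12\sqrt\delta n\geq(1-\eps)n'$ in $G$. Each kept colour has at least $(1-\delta)n/2-5\sqrt\delta n\geq(1-\eps)n'/2$ edges in $G$. Thus $G$ is $(n',\eps)$-dense. By Theorem~\ref{thm:dense}, it has a rainbow Hamilton path starting at $v_0$, and together with $P_0$ this forms a rainbow Hamilton path of $K_n$.

If fewer than $n$ colours appear, then there are exactly $n-1$, and each colour class is a perfect matching. Deleting one vertex leaves a copy of $K_{n-1}$ in which all $n-1$ colours still appear. By the first case, it has a rainbow Hamilton path, which has $n-1$ vertices.
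\end{proof}

\end{document}
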